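\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Qcat}{Qcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Map}{Map}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cD}{\mathcal{D}}

\title[Hopf invariants and the Ganea condition]{Stably trivial Hopf invariants and the Ganea condition for LS-category and topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_0,\ldots,c_r$ be integers with $c_0\geq3r+6$ and $c_k-c_{k-1}\in\{0,1\}$. It is shown that some simply connected finite complex $X$ satisfies $\cat(X\times S^{n_1}\times\cdots\times S^{n_k})=c_k$ for all $k\leq r$ and all large $n_i$. Thus successes and failures of Ganea's condition can follow one another in any order. The same Hopf invariant methods disprove the Ganea conjecture for topological complexity ($\TC$) in its remaining case, that of odd spheres, and the Scheerer--Stanley--Tanr\'e conjecture on the complexes satisfying Ganea's condition. In addition, $\TC$ is shown to be unbounded on the $2$-connected finite complexes for which the cofiber of the diagonal has category two.
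\end{abstract}

\maketitle

\section{Introduction}

Multiplying a connected finite complex by a sphere either preserves its Lusternik--Schnirelmann category or raises it by one. Ganea~\cite{Gan} asked whether the second alternative always holds. Iwase~\cite{Iw1,Iw2} showed that it does not, using complexes whose Berstein--Hilton--Hopf invariants~\cite{BH} are essential but stably trivial. Further examples are due to Stanley~\cite{Sta}, and the dependence on the dimension of the sphere is studied in~\cite{ISS}. Gonz\'alez, Grant and Vandembroucq extended Hopf invariants to sectional category and applied them to two problems on Farber's topological complexity~\cite{Far}. One is the analogue of Ganea's question~\cite{GGV1}. The other is the comparison of $\TC(X)$ with the category of the cofiber $C_X$ of the diagonal $X\to X\times X$~\cite{GGV2}.

\medskip
The counterexamples just mentioned lose a single unit of category, and leave open what happens when more spheres are multiplied in. The main goal of this paper is to show that every finite pattern of successes and failures occurs.

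\begin{thm}\label{t1}
Let $c_0,\ldots,c_r$ be integers such that $c_0\geq3r+6$ and $c_k-c_{k-1}\in\{0,1\}$ for $1\leq k\leq r$. There are a simply connected finite complex $X$ and an integer $n_0$ such that
$$\cat(X\times S^{n_1}\times\cdots\times S^{n_k})=c_k$$
for all $0\leq k\leq r$ and all $n_1,\ldots,n_k\geq n_0$.
\end{thm}

The condition on the differences is necessary. A constant sequence gives a complex that absorbs $r$ spheres with no change in its category. As far as we know, no such complex was known even for $r=2$.

\medskip
The $\TC$-Ganea conjecture, raised as a question in~\cite{JMP}, asserts that $\TC(X\times S^n)=\TC(X)+\TC(S^n)$ for finite complexes $X$. Here $\TC(S^n)$ is $1$ for odd $n$ and $2$ for even $n$. The even case is disproved in~\cite{GGV1} by an example in which $\TC$ grows by one instead of two. The odd case is Problem~(c) in the introduction of~\cite{GGV1}. It is still listed as open in~\cite{GCV2}, where sufficient conditions for the equality are given.

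\begin{thm}\label{t2}\
\begin{enumerate}
\item[(a)] For every $r\geq1$ there are a simply connected finite complex $X$ and an integer $n_0$ such that $\TC(X\times S^{n_1}\times\cdots\times S^{n_r})=\TC(X)$ for all $n_1,\ldots,n_r\geq n_0$, of either parity.
\item[(b)] There is a connected finite complex $X$ such that $\TC(X\times S^n)=\TC(X)$ for every odd $n\geq1$.
\end{enumerate}
\end{thm}

To account for Iwase's examples, Scheerer, Stanley and Tanr\'e~\cite{SST} introduced a lower bound $\Qcat$ for $\cat$. It is obtained by applying a base point free version of $Q=\Omega^\infty\Sigma^\infty$ to the fibers of the Ganea fibrations. They conjectured that a finite complex satisfies $\cat(X\times S^n)=\cat(X)+1$ for all $n\geq1$ if and only if $\Qcat(X)=\cat(X)$; see also the introduction of~\cite{FV}. Vandembroucq~\cite{Van} proved the ``if'' part. The ``only if'' part is false.

\begin{thm}\label{t3}
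For every $m\geq3$ there is a simply connected finite complex $X$ with $\Qcat(X)\leq2$, $\cat(X)=m$, and $\cat(X\times S^n)=m+1$ for all $n\geq1$.
\end{thm}

Our last result concerns the equality $\TC(X)=\cat(C_X)$. It holds for many families of spaces~\cite{GCV1} and for most two-cell complexes in the metastable range~\cite{GGV2}. Dranishnikov~\cite{Dra} showed that it fails, by one unit, for non-orientable surfaces of large genus. We show that no function of $C_X$ bounds $\TC(X)$ from above, even in the absence of a fundamental group.

\begin{thm}\label{t4}
For every $N\geq1$ there are a $2$-connected finite complex $X$ and a finite wedge of spheres $U$ such that $C_X\simeq C_U$, $\cat(C_X)=2$, and $\TC(X)\geq\cat(X)>N$.
\end{thm}

The first three theorems come from one family of complexes. These are built by attaching cones along long composites of stably trivial maps. Each factor of such a composite removes the Hopf invariants contributed by one sphere (Section~\ref{s2}). Nevertheless, the cones can be chosen so that the result looks like $\CP^m$ to maps into a profinitely completed projective space, and this gives the lower bounds (Section~\ref{s3}). The input here is McGibbon's consequence~\cite{McG} of Miller's theorem~\cite{Mil}. Miller's theorem was used earlier to produce spaces of infinite category, for instance in~\cite{MM}. The bounds are put together in Section~\ref{s4}. Theorem~\ref{t4} is proved independently in Section~\ref{s5}.

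\medskip
The finite complexes are found by compactness, so we have no estimate for their dimension or for $n_0$. We do not know whether Theorem~\ref{t1} holds with $n_0=1$.

\section{A single cone: the typical step}\label{s2}

Spaces are pointed and have the homotopy type of CW complexes. Cones and suspensions are reduced, and $\cat$, $\TC$ and $\secat$ are normalized. For a fibration $p\colon E\to B$ with non-empty fibers, $J_m(p)\to B$ denotes the fiberwise join of $m+1$ copies of $p$. Its points are formal convex combinations $t_0e_0+\cdots+t_me_m$. Over a paracompact base, $\secat(p)\leq m$ if and only if $J_m(p)$ has a section. We have $\cat(X)=\secat(p_X)$ and $\TC(X)=\secat(\pi_X)$, where $p_X$ is the based path fibration over $X$ and $\pi_X$ is the free path fibration over $X\times X$. We use the standard properties of these invariants~\cite{CLOT,GGV1} without comment. A section \emph{over} a space mapping to $B$ is a section of the pullback, and homotopies of sections are vertical.

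\medskip
A \emph{cone decomposition of length $\ell$} of $B$ is a filtration $\ast=B_0\subset\cdots\subset B_\ell=B$ in which $B_{i+1}$ is obtained by attaching cones to $B_i$. A space has \emph{cone length} at most $\ell$ if it is homotopy equivalent to such a $B$. Products are given the product decomposition, whose length is the sum of the lengths. In particular, a product $K$ of $k$ spheres is filtered by the subcomplexes $K_i$ of points with at most $i$ coordinates away from the base point. The following lemma is standard.

\begin{lem}\label{cones}
Let $p$ be a fibration with non-empty fibers over a space $B$ with a cone decomposition of length $\ell$.
\begin{enumerate}
\item[(a)] $J_\ell(p)$ has a \emph{filtered} section, that is, one taking each $B_i$ into $J_i(p)$. Moreover, any filtered section over a subcomplex formed by some of the cones extends to a filtered section over $B$.
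\item[(b)] For $m\geq1$, any two sections of $J_m(p)$ are homotopic as sections of $J_{m+\ell}(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_i$ be the fiber of $J_i(p)$. The inclusion $F_i\subset F_{i+1}$ is null-homotopic, and $p$ is fiber homotopically trivial over each cone $CA$. The obstruction to extending a section of $J_i(p)$ over $CA$ is a map $A\to F_i$, which vanishes in $F_{i+1}$. This proves~(a).

For~(b), the two sections are homotopic over $B_0$ because $F_m$ is connected. Suppose they have been made to agree over $B_i$ in $J_{m+i}(p)$. Their difference over a cone $CA$ of $B_{i+1}$ is a map $\Sigma A\to F_{m+i}$, which vanishes in $F_{m+i+1}$. So they can be made to agree over $B_{i+1}$ in $J_{m+i+1}(p)$.
\end{proof}

Now consider pointed maps of complexes $A\to D'\stackrel{\gamma}{\to}D$ and $\beta\colon\Sigma D\to Y$. Let $X=Y\cup C\Sigma A$ be the cone of the composite $\Sigma A\to Y$. There are induced maps
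$$\Sigma(D'\cup CA)\longrightarrow\Sigma(D\cup CA)\longrightarrow X.$$

\begin{lem}\label{onecone}
Let $E\to X$ be a fibration. Let $s$ be a section over $Y$ and $\tau$ a section over $\Sigma(D\cup CA)$, with $s(\ast)=\tau(\ast)$. Let $F$ be the fiber, based at this point. If $\gamma^*\colon[D,\Omega F]\to[D',\Omega F]$ is trivial, then $s$ extends to a section over $X$ which is homotopic to $\tau$ over $\Sigma(D'\cup CA)$, relative to the base point.
\end{lem}
\begin{proof}
By adjunction, the restrictions of $s$ and $\tau$ to $\Sigma D$ are two liftings of the same map $D\to\Omega X$ through the principal fibration $\Omega F\to\Omega E\to\Omega X$. They differ by a class $H\in[D,\Omega F]$, which is natural in $D$. (Its restriction to $A$ is the Hopf invariant obstructing the extension of $s$.) Since $\gamma^*H$ is trivial, $s$ and $\tau$ are pointed homotopic over $\Sigma D'$. Deform $\tau$ over $\Sigma(D'\cup CA)$ until it agrees with $s$ over $\Sigma D'$. The two sections then glue, because $X$ is the pushout of $Y\leftarrow\Sigma D'\to\Sigma(D'\cup CA)$.
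\end{proof}

\begin{defn}\label{tower}
A \emph{tower of depth $r$} over a finite complex $R$ is a complex $X$ obtained from $R$ by finitely many successive cone attachments $Y\subset Y\cup C\Sigma A$, in which each attaching map factors as
$$\Sigma A=\Sigma D^0\xrightarrow{\Sigma\gamma^1}\Sigma D^1\longrightarrow\cdots\xrightarrow{\Sigma\gamma^r}\Sigma D^r\longrightarrow Y.$$
Here the $D^l$ are finite complexes and the maps $\gamma^l\colon D^{l-1}\to D^l$ are stably trivial. A \emph{threshold} for the tower is an integer $n_0\geq2$ such that all the maps $\Sigma^{n_0}\gamma^l$ are null-homotopic.
\end{defn}

Every large enough integer is a threshold. For $0\leq l\leq r$ put
$$R_l=R\vee\bigvee\Sigma(D^l\cup CA),$$
with one summand for each cone of the tower. There are maps $R\to R_0\to\cdots\to R_r\to X$, which we turn into inclusions of finite subcomplexes by means of mapping cylinders. If $R$ has cone length at most $q$, with $q\geq1$, then so does each $R_l$.

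\begin{cor}\label{extension}
Let $X$ be a tower of depth $r$ with threshold $n_0$, and let $0\leq l<r$. Let $E\to X$ be a fibration with a section $\tau$ over $R_{l+1}$, and let $F$ be its fiber, based at $\tau(\ast)$. If each of the maps $\gamma^{l+1}$ is trivial on $[-,\Omega F]$, then $\tau|_{R_l}$ extends to a section over $X$. This is the case whenever $\Omega F$ is an $n_0$-fold loop space.
\end{cor}
\begin{proof}
Start with $\tau|_R$ and apply Lemma~\ref{onecone} to each cone in turn, with $\gamma=\gamma^{l+1}$. The resulting section is homotopic to $\tau$ over $R_l$, so it can be deformed to agree with $\tau$ there. The last assertion follows by adjunction.
\end{proof}

\begin{prop}\label{products}
Let $X$ be a tower of depth $r$ with threshold $n_0$. Let $K$ be a product of $k\leq r$ spheres of dimensions at least $n_0$. Suppose that a fibration over $X\times K$ has a section over $(X\times\ast)\cup(R_r\times K)$. Then it has a global section which agrees with the given one over $X\vee K$.
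\end{prop}
\begin{proof}
We construct sections $s_i$ over $(X\times K_i)\cup(R_{r-i}\times K)$ for $0\leq i\leq k$. Here $s_0$ is the given section, and $s_{i+1}$ agrees with $s_i$ where both are defined.

Given $s_i$, let $E\to X$ be the fibration whose fiber at $x$ is the space of sections over $\{x\}\times K_{i+1}$ that agree with $s_i$ over $\{x\}\times K_i$. Then $s_i$ determines a section of $E$ over $R_{r-i}$. The complex $K_{i+1}$ is obtained by attaching cells $e$ of dimension at least $n_0$ to $K_i$. Hence the fiber of $E$, being non-empty, is equivalent to $\prod_e\Omega^{\dim e}F$, where $F$ is the fiber of the original fibration. By Corollary~\ref{extension}, $E$ has a global section which agrees with the given one over $R_{r-i-1}$. Together with the restriction of $s_i$ to $R_{r-i-1}\times K$, it defines $s_{i+1}$.
\end{proof}

\section{Towers that imitate a complex projective space}\label{s3}

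This section is devoted to the following result.

\begin{prop}\label{blocks}
For $m>q\geq2$ and $r\geq1$ there is a simply connected finite complex $Z=Z(m,q,r)$ such that:
\begin{enumerate}
\item[(i)] $Z$ has cone length at most $m$;
\item[(ii)] $Z$ is a tower of depth $r$ over a complex of cone length at most $q$;
\item[(iii)] $\cat(Z\times K)\geq m+\min\{k,q\}$ for every product $K$ of $k\geq0$ spheres of positive dimensions.
\end{enumerate}
\end{prop}

Throughout the section $N=m+q-1$, and $\Theta$ is the profinite completion of $\CP^N$. Call a connected space $F$ \emph{negligible} if $\Map_*(F,\Theta)$ is weakly contractible. For a connected complex $B$, let $P_B$ be the nullification functor, and call $F$ \emph{$B$-acyclic} if $P_BF\simeq\ast$. We use four known facts.

\begin{enumerate}
\item[(A)] A connected infinite loop space with torsion fundamental group is negligible~\cite{McG}.
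\item[(B)] A map of connected spaces with negligible homotopy fiber induces a weak equivalence on $\Map_*(-,\Theta)$. This is Zabrodsky's lemma; see~\cite[\S9]{Mil}.
\item[(C)] The sets $[Y,\Theta]$ carry compact Hausdorff topologies, natural in the finite complex $Y$, and $\CP^N\to\Theta$ is an isomorphism in mod $2$ cohomology~\cite[\S3]{Sul}.
\item[(D)] $P_B\Omega F\simeq\Omega P_{\Sigma B}F$, and $P_B$ can be applied fiberwise~\cite{Bou,DF}.
\end{enumerate}

Fiberwise nullification shows that a map $f$ has $B$-acyclic homotopy fibers exactly when, for every fibration with $B$-null fibers over its target, pullback along $f$ is a weak equivalence on spaces of sections. This description shows that such maps are closed under composition and under cobase change in homotopy pushouts.

Call a map of connected spaces \emph{admissible} if its homotopy fiber $\Phi$ is $\Sigma^2B$-acyclic for some $2$-connected negligible $B$. A wedge of two such spaces $B$ is another one, so admissible maps are also closed under composition and cobase change. Since $\Theta$ is $\Sigma^2B$-null, $\Phi$ is negligible. By~(D), $\Omega^2\Phi$ is $B$-acyclic. Both $\Theta$ and all $2$-types are $B$-null, so
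\begin{equation}\label{loops}
\text{$\Omega^2\Phi$ is negligible and $2$-connected.}
\end{equation}

For a $2$-connected space $D$, let $WD$ be the homotopy fiber of $D\to QD$. It is again $2$-connected, by Freudenthal's theorem. The map $WD\to D$ is stably trivial by construction. On the other hand, its homotopy fiber $\Omega QD$ is negligible by~(A), so it induces a weak equivalence on $\Map_*(-,\Theta)$. The construction below exploits this contrast.

\medskip
The base of our tower comes from the closed manifold
$$M=(S^{2q+1}\times S^{2m+1})/S^1,$$
where the action is diagonal. The projection $\rho\colon M\to\CP^m$ is an $S^{2q+1}$-bundle. Over the $2i$-cell of $\CP^m$ lie two cells of $M$: a cell $a_i$ of dimension $2i$, on which $\rho$ is the characteristic map, and a cell $b_i$ of dimension $2i+2q+1$. Put $M_0=\ast$ and
$$M_{i+1}=M_i\cup b_i\cup a_{i+1}=\rho^{-1}(\CP^i)\cup a_{i+1}\qquad(0\leq i<m).$$
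For dimensional reasons, the attaching map of $a_{i+1}$ deforms into $M_i$. Let $R=M_m$, which is a deformation retract of the complement of a point in $M$. The same description applies to the other projection $M\to\CP^q$, and shows that $R$ has cone length at most $q$.

\begin{lem}\label{infinite}
There is a complex $Z_\infty\supset R$ and an admissible map $Z_\infty\to\CP^m$ extending $\rho|_R$. Moreover, $Z_\infty$ is the union of an increasing sequence of simply connected finite subcomplexes, each of which has cone length at most $m$ and is a tower of depth $r$ over $R$.
\end{lem}
\begin{proof}
We construct complexes $Y_i\supset M_i$ and admissible maps $\rho_i\colon Y_i\to\CP^i$ extending $\rho|_{M_i}$, starting with $Y_0=\ast$. We then take $Z_\infty=Y_m$. All the spaces that occur have countable homotopy groups, and we use countable cell complexes as models.

Suppose $\rho_i$ is given, with homotopy fiber $\Phi_i$. Put $e=2i+2q-1\geq3$, and regard $b_i$ as $C\Sigma S^e$. The attaching map of $b_i$, together with the map $\rho\colon b_i\to\CP^i$, determines a map $\Sigma S^e\to\Phi_i$. Let $D_i$ be the homotopy fiber of its adjoint $S^e\to\Omega\Phi_i$. The map $D_i\to S^e$ has homotopy fiber $\Omega^2\Phi_i$, so $D_i$ is $2$-connected by~(\ref{loops}). Set
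$$A_i=W^rD_i,\qquad B_i=S^e\cup CA_i.$$
Every map in the sequence $A_i\to W^{r-1}D_i\to\cdots\to D_i\to S^e$ has negligible homotopy fiber. By~(B), the cofiber $B_i$ of the composite is negligible. It is also $2$-connected.

The canonical null-homotopy of $D_i\to\Omega\Phi_i$ extends $\Sigma S^e\to\Phi_i$ to
\begin{equation}\label{attach}
\Sigma B_i\longrightarrow\Sigma(S^e\cup CD_i)\longrightarrow\Phi_i.
\end{equation}
This amounts to a map $\Sigma B_i\to Y_i$ together with a null-homotopy in $\CP^i$. We obtain a complex $Y_i'=Y_i\cup C\Sigma B_i$ containing $M_i\cup b_i$, and a map $\rho_i'\colon Y_i'\to\CP^i$ extending both $\rho_i$ and $\rho|_{b_i}$. This map factors as
$$Y_i\cup C\Sigma B_i\longrightarrow\CP^i\cup C\Sigma B_i\simeq\CP^i\vee\Sigma^2B_i\longrightarrow\CP^i.$$
The first arrow is a cobase change of $\rho_i$, and the second is a cobase change of $\Sigma^2B_i\to\ast$. Hence $\rho_i'$ is admissible. Finally, put $Y_{i+1}=Y_i'\cup a_{i+1}$. The resulting map $\rho_{i+1}\colon Y_{i+1}\to\CP^{i+1}$ is a cobase change of $\rho_i'$, so it is admissible. This completes the induction.

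\smallskip
The complex $Y_m$ can be read in two ways. First, the attaching map of $a_{i+1}$ deforms into $M_i$, so
$$Y_{i+1}\simeq Y_i\cup C(\Sigma B_i\vee S^{2i+1}).$$
This gives cone length at most $m$. Second, $Y_i'$ is the mapping cone of
$$\Sigma^2A_i\simeq\Sigma B_i\cup C\Sigma S^e\longrightarrow Y_i\cup b_i.$$
By~(\ref{attach}), this map factors through the double suspension of $A_i\to D_i$. So $Y_m$ is obtained by first attaching all the cells of $R$, and then attaching $m$ cones along maps that factor as
$$\Sigma^2W^rD_i\longrightarrow\cdots\longrightarrow\Sigma^2WD_i\longrightarrow\Sigma^2D_i\longrightarrow R\cup Y_i.$$
Apart from finiteness, this is the form required in Definition~\ref{tower}.

\smallskip
To pass to finite subcomplexes, proceed by descending induction on $i$. Choose a finite subcomplex of $A_i$. Then choose, in turn, finite subcomplexes of $W^{r-1}D_i,\ldots,D_i$, each large enough to receive the previous one by a stably trivial map. The corresponding finite part of $\Sigma(S^e\cup CD_i)$ has compact image in $Y_i$. Require the subcomplexes of $A_{i-1},\ldots,A_0$, which are still to be chosen, to be large enough to carry this image. Both readings remain valid for the resulting finite subcomplex of $Y_m$, which is simply connected. The choices can be made to contain any given finite subcomplex, so countability gives the required sequence.
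\end{proof}

Consider the submanifold
$$V=(S^{2q-1}\times S^{2m+1})/S^1\subset M,$$
of dimension $2N+1$. It misses a point of the open cell $b_m$, so its inclusion deforms to a map $\iota\colon V\to R$. Let $f$ be the composite of the projection $V\to\CP^{q-1}$ with the inclusion $\CP^{q-1}\subset\CP^N$.

\begin{lem}\label{rigid}
One of the finite complexes $Z$ in Lemma~\ref{infinite} admits no map $g\colon Z\to\CP^N$ with $g\circ\iota\simeq f$.
\end{lem}
\begin{proof}
Suppose that each of them admits such a map. By~(C), the classes in $[Z,\Theta]$ that restrict to $f$ then form an inverse sequence of non-empty compact Hausdorff spaces. Its limit is non-empty, and homotopy extension yields a map $g\colon Z_\infty\to\Theta$ with $g\circ\iota\simeq f$. By~(B), $g$ factors up to homotopy through the admissible map $Z_\infty\to\CP^m$.

It follows that the standard map $\CP^{q-1}\to\Theta$ extends over the double mapping cylinder of the projections $\CP^{q-1}\leftarrow V\to\CP^m$. This cylinder is
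$$(S^{2q-1}\ast S^{2m+1})/S^1=\CP^{N+1}.$$
Since $q\geq2$, the extension pulls the generator $x\in H^2(\Theta;\mathbb Z/2)$ back to the generator of $H^2(\CP^{N+1};\mathbb Z/2)$. This is impossible, because $x^{N+1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blocks}]
Let $Z$ be as in Lemma~\ref{rigid}. Only~(iii) remains to be proved. It suffices to treat $k=q$: smaller values follow from the product inequality, and larger ones by passing to a retract. So let $K$ be a product of $q$ spheres, and suppose that $\cat(Z\times K)\leq N$.

Let $\xi$ be the circle bundle over $Z$ induced from the Hopf bundle over $\CP^m$. Then $J_N(\xi\times p_K)$ has a section $\sigma$ over $Z\times K$. Projecting and restricting to $Z\times\ast$ gives a section $s$ of the $S^{2N+1}$-bundle $J_N(\xi)$. Sections of this bundle are the same as equivariant maps from the total space of $\xi$ to $S^{2N+1}$. In particular, $s$ determines a map $g\colon Z\to\CP^N$.

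Now pull everything back along $\iota$. Over $V$, the bundle $\xi$ is also induced from the Hopf bundle $\eta$ over $\CP^{q-1}$. The map $f$ corresponds to a section $s_0$ of $J_N(\xi)$ induced from a section of $J_N(\eta)$. By the Gysin sequence there is a class in $H^{2N+1}(J_N(\eta);\mathbb Z)$ that restricts to a generator on the fiber. Let $v$ be its pullback to $J_N(\xi)$ over $V$. The spaces $\CP^{q-1}$ and $J_{m-1}(\eta)$ have dimension at most $2N-1$. Therefore $s_0^*v=0$, and $v$ vanishes on $J_{m-1}(\xi)$.

Let $u_1,\ldots,u_q\in H^*(K;\mathbb Z)$ be the fundamental classes of the spheres. Over $V\times K$, the space $J_N(\xi\times p_K)$ is covered by the open sets
$$O_0=\{t_0+\cdots+t_{m-1}>0\},\qquad O_j=\{t_{m-1+j}>0\}\quad(1\leq j\leq q).$$
The set $O_0$ deformation retracts onto $J_{m-1}(\xi\times p_K)$, so the pullback of $v$ vanishes on it. For $j\geq1$, the projection $O_j\to K$ lifts through $p_K$, so the pullback of $u_j$ vanishes on $O_j$. Hence $vu_1\cdots u_q=0$. Apply $\sigma^*$, and note that $u_1\cdots u_q$ annihilates every class of positive degree in $H^*(K)$. We get
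$$s^*v\times(u_1\cdots u_q)=0\quad\text{in }H^*(V\times K;\mathbb Z),$$
and so $s^*v=0$. Up to sign, $s^*v-s_0^*v$ is the primary difference of the sections $s$ and $s_0$. Since $\dim V=2N+1$, it is the only obstruction to a homotopy between them. Thus $g\circ\iota\simeq f$, contrary to the choice of $Z$.
\end{proof}

\section{Products with spheres}\label{s4}

When $Z(m,q,r)$ is multiplied by large spheres, its category rises $q$ times and then stays constant for a while. Every sequence in Theorem~\ref{t1} is a maximum of sequences of this shape, and we realize the maximum by a wedge.

\begin{proof}[Proof of Theorem~\ref{t1}]
For $0\leq t\leq r$ put
$$q_t=t+2,\qquad m_t=c_t-t-2.$$
The hypothesis on $c_0$ gives $m_t\geq q_t+r+2$. Let $Z_t=Z(m_t,q_t,r+2)$, and let $n_0$ be a common threshold for these towers. Set
$$Y=Z_0\vee\cdots\vee Z_r,\qquad X=Y\times S^{n_0}\times S^{n_0}.$$
We must show that $\cat(Y\times K)=c_k$ whenever $0\leq k\leq r$ and $K$ is a product of $k+2$ spheres of dimensions at least $n_0$. Since $Z_k$ is a retract of $Y$, Proposition~\ref{blocks}(iii) gives $\cat(Y\times K)\geq m_k+q_k=c_k$.

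For the opposite inequality, let $p=p_{Y\times K}$, and fix a filtered section $\kappa$ of $J_{k+2}(p)$ over $\ast\times K$. The subspaces $Z_t\times K$ meet only in $\ast\times K$. So it suffices to extend $\kappa$ to a section of $J_{c_k}(p)$ over each of them.

\smallskip
Suppose $t\geq k$. The product cone decomposition of $Z_t\times K$ has length at most
$$m_t+k+2=c_t-(t-k)\leq c_k,$$
and Lemma~\ref{cones}(a) gives the extension.

\smallskip
Suppose $t<k$. Let $R'=R_{r+2}\subset Z_t$, which has cone length at most $q_t$. Since $q_t+k+2\leq m_t$, Lemma~\ref{cones}(a) extends $\kappa$ to a section $\tau$ of $J_{m_t}(p)$ over $R'\times K$. The same lemma gives a section $\sigma$ of $J_{m_t}(p)$ over $Z_t\times\ast$. By Lemma~\ref{cones}(b), $\sigma$ and $\tau$ are homotopic over $R'\times\ast$ as sections of $J_{m_t+q_t}(p)=J_{c_t}(p)$. After deforming $\sigma$, we have a section of $J_{c_t}(p)$ over $(Z_t\times\ast)\cup(R'\times K)$. Proposition~\ref{products} now gives a section over $Z_t\times K$ that extends $\kappa$. Since $c_t\leq c_k$, the proof is complete.
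\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(a)]
Let $Z=Z(10r+4,2,10r)$, with threshold $n_0$, and let $R'=R_{10r}$. Put $t=\TC(Z)$, so that $t\geq\cat(Z)=10r+4$. We claim that
\begin{equation}\label{plusfour}
\TC(Z\times K)\leq t+4
\end{equation}
for every product $K$ of at most $5r$ spheres of dimensions at least $n_0$.

Let $L=K\times K$, and consider $p=\pi_Z\times\pi_K$ over $Z\times Z\times L$. The fibration $J_t(p)$ has a section $\sigma$ over $Z\times Z\times\ast$. It also has a section $\tau$ over $R'\times R'\times L$, whose cone length is at most $4+10r$. By Lemma~\ref{cones}(b), we may assume that $\sigma$ and $\tau$ agree over $R'\times R'\times\ast$ as sections of $J=J_{t+4}(p)$.

We apply Proposition~\ref{products} to one factor $Z$ at a time. First take the fibration over $Z\times L$ whose fiber at $(z,y)$ is the space of sections of $J$ over $\{z\}\times R'\times\{y\}$. The proposition gives a section of $J$ over $Z\times R'\times L$ which agrees with $\sigma$ over $Z\times R'\times\ast$. Next take the fibration over $Z\times L$ whose fiber at $(z,y)$ is the space of sections of $J$ over $Z\times\{z\}\times\{y\}$. The proposition now gives a global section of $J$, and~(\ref{plusfour}) follows.

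\smallskip
Put $X_0=Z$. If $\TC(X_i\times K)>\TC(X_i)$ for some product $K$ of $r$ spheres of dimensions at least $n_0$, put $X_{i+1}=X_i\times K$. By~(\ref{plusfour}), this cannot be done five times. The last $X_i$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(b)]
Let $Z=Z(5,2,1)$, with $R_1\subset Z$ as in Section~\ref{s2}, and let $d=\dim Z$. Write $T^k$ for the $k$-torus. We first show that
\begin{equation}\label{torus}
\TC(Z\times T^k)\leq k+4\quad\text{for large $k$.}
\end{equation}
The fibration $\pi_{T^k}$ is the pullback of $p_{T^k}$ along the difference map. So it suffices to find a section of $J=J_{k+4}(\pi_Z\times p_{T^k})$ over $Z\times Z\times T^k$. By Lemma~\ref{cones}(a), there is one over $R_1\times R_1\times T^k$.

We apply Corollary~\ref{extension} twice, with $l=0$. The first time, the fiber at $z\in Z$ is the space of sections of $J$ over $\{z\}\times R_1\times T^k$. The second time, it is the space of sections over $Z\times\{z\}\times T^k$. To check the hypothesis, note that in both cases the fiber $F$ is the space of sections of a sectioned fibration with $(k+3)$-connected fibers, over a complex of dimension at most $k+d$. By Freudenthal's theorem, fiberwise application of $Q$ gives a $(k+6-d)$-connected map from $\Omega F$ to an infinite loop space. For large $k$, this map is injective on $[D^0,-]$ for each of the finitely many complexes $D^0$ in the tower. The stably trivial maps $\gamma^1$ are then trivial on $[-,\Omega F]$. This proves~(\ref{torus}).

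\smallskip
The sequence $\TC(Z\times T^i)$ is non-decreasing and starts at $\TC(Z)\geq5$. By~(\ref{torus}) it is not strictly increasing. Hence some $X=Z\times T^i$ satisfies $\TC(X\times S^1)=\TC(X)$. Call this number $t$, and put $B=X\times X$.

Restricting to $B\times\ast\times S^1$ shows that $\secat(\pi_X\times\exp)\leq t$, where $\exp\colon\mathbb R\to S^1$ is the universal cover. Cover the compact space $B\times S^1$ by $t+1$ open sets over whose closures $\pi_X\times\exp$ has sections. The preimage of each of them in $B\times\mathbb R$ is a disjoint union of translates of a bounded open set. Thus $B\times\mathbb R$ is covered by $t+1$ families of pairwise disjoint open sets. Over each member $\pi_X$ has a section, and the projection of each member to $\mathbb R$ has diameter less than a fixed number $\lambda$.

Let $n$ be odd. Cover $S^n\times S^n$ by two open sets $O_0$, $O_1$ over which $\pi_{S^n}$ has sections. Choose a map $\varphi\colon S^n\times S^n\to[0,\lambda]$ equal to $0$ outside $O_1$ and to $\lambda$ outside $O_0$. Pull the $t+1$ families back along $1\times\varphi$. On no member does $\varphi$ take both values $0$ and $\lambda$, so each member lies in $B\times O_0$ or in $B\times O_1$. Hence $\pi_X\times\pi_{S^n}$ has a section over the union of each family, and $\TC(X\times S^n)\leq t$. The opposite inequality holds because $X$ is a retract of $X\times S^n$.
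\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $X=Z(m,2,1)$. Parts (i) and~(iii) of Proposition~\ref{blocks} give $\cat(X)=m$ and $\cat(X\times S^n)=m+1$ for all $n\geq1$.

By definition, $\Qcat(X)\leq2$ if the fibration $E\to X$ obtained from $J_2(p_X)$ by fiberwise application of the base point free $Q$ has a section. There is a map $J_2(p_X)\to E$ over $X$, and $R_1$ has cone length at most $2$. So $E$ has a section over $R_1$. The fiber of $E$ is an infinite loop space, and Corollary~\ref{extension} gives a global section.
\end{proof}

\section{Whitehead product methods: the cofiber of the diagonal}\label{s5}

In this section iterated Whitehead products take the place of composites of stably trivial maps. For a simply connected space $Y$, put $\cD^0(Y)=\pi_*(Y)$. Let $\cD^{i+1}(Y)$ be the graded subgroup generated by the Whitehead products of two elements of $\cD^i(Y)$. Finite complexes are taken to be simplicial when convenient, and $\mu\colon Y\times Y\to C_Y=(Y\times Y)/\Delta(Y)$ is the quotient map. Fix $N\geq1$. The first lemma adapts G.~W.~Whitehead's nilpotency argument~\cite{Wh}.

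\begin{lem}\label{adjoints}
Let $Y$ be a simply connected finite complex with $\cat(Y)\leq N$. Both adjoints $Y\to\Map(Y,C_Y)$ of $\mu$ vanish on $\cD^{N+1}(Y)$.
\end{lem}
\begin{proof}
Let $j_1,j_2\colon Y\to C_Y$ be the restrictions of $\mu$ to the two axes. Since $\mu\circ\Delta$ is constant, $j_{1*}=-j_{2*}$ on homotopy groups. Also $[j_{1*}a,j_{2*}b]=0$, because the corresponding product vanishes in $Y\times Y$. Hence $j_1$ and $j_2$ vanish on $\cD^1(Y)$.

Let $\phi$ be either adjoint, and base the mapping space at $\phi(\ast)$. For a subcomplex $L\subset Y$, let $I(L)$ be the kernel of $\pi_*\Map(Y,C_Y)\to\pi_*\Map(L,C_Y)$. We claim that
\begin{equation}\label{union}
[I(L),I(L')]\subset I(L\cup L').
\end{equation}
Let $F$ and $F'$ be the subspaces of $\Map(L\cup L',C_Y)$ consisting of the maps that agree with $\phi(\ast)$ on $L$ and on $L'$, respectively. After restriction to $L\cup L'$, elements of $I(L)$ come from $F$, and elements of $I(L')$ come from $F'$. The map $F\vee F'\to\Map(L\cup L',C_Y)$ extends to $F\times F'$: send $(g,g')$ to the map equal to $g$ on $L'$ and to $g'$ on $L$. This proves~(\ref{union}).

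After subdivision, $Y$ is covered by subcomplexes $L_0,\ldots,L_N$ whose inclusions are null-homotopic. Up to homotopy, restriction to $L_i$ factors through evaluation at the base point. The first paragraph therefore gives $\phi_*\cD^1(Y)\subset I(L_i)$ for every $i$. By~(\ref{union}) and induction, $\phi_*\cD^{i+1}(Y)\subset I(L_0\cup\cdots\cup L_i)$. For $i=N$ the latter group is zero.
\end{proof}

\begin{lem}\label{samecofiber}
Let $Y$ be as in Lemma~\ref{adjoints}, and let $X=Y\cup_\alpha e^{n+1}$ with $\alpha\in\cD^{N+3}(Y)$ and $n\geq2$. Then $C_X\simeq C_{Y\vee S^{n+1}}$.
\end{lem}
\begin{proof}
Writing out the two outer layers of Whitehead products, we factor $\alpha$ as
$$S^n=A_2\stackrel{\gamma_2}{\longrightarrow}A_1\stackrel{\gamma_1}{\longrightarrow}A_0\stackrel{\beta}{\longrightarrow}Y.$$
Here the $A_i$ are finite wedges of spheres, and the components of $\beta$ lie in $\cD^{N+1}(Y)$. The components of $\gamma_1$ and $\gamma_2$ are sums of Whitehead products, so $\Sigma\gamma_1$ and $\Sigma\gamma_2$ are null-homotopic. Put $Y'=Y\vee S^{n+1}$, which has category at most $N$, and $Y_i=Y'\cup CA_i$. There are induced maps $X\vee S^{n+1}=Y_2\to Y_1\to Y_0$.

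By Lemma~\ref{adjoints}, $\mu\colon Y'\times Y'\to C_{Y'}$ extends over $(Y_0\times Y')\cup(Y'\times Y_0)$. Pull this extension back to $(Y_1\times Y')\cup(Y'\times Y_1)$. The obstruction to extending it over $Y_1\times Y_1$ is a map on the join $A_1\ast A_1$. It factors through $\gamma_1\ast\gamma_1\simeq\Sigma\gamma_1\wedge\gamma_1$, so it is trivial. We obtain an extension
$$\mu_1\colon Y_1\times Y_1\to C_{Y'}$$
of $\mu$. Let $h\colon X\to Y_2\to Y_1$ be the coaction followed by the induced map. The map $\mu_1\circ\Delta$ is constant on $Y'$, so it factors through $Y_1/Y'=\Sigma A_1$. Hence $\mu_1\circ\Delta\circ h$ factors through $\Sigma\gamma_2$ and is null-homotopic. It follows that $\mu_1\circ(h\times h)$ factors up to homotopy through a map $g\colon C_X\to C_{Y'}$.

Take homology with coefficients in any field. The maps $\alpha$, $\gamma_1$ and $\gamma_2$ are zero in reduced homology. So $H_*(Y')$ injects into $H_*(Y_1)$, and $H_*(X)$ is the sum of $H_*(Y)$ and a line spanned by a class $w$ carried by the new cell. The map $h_*$ is the identity on $H_*(Y)$. Since $\Sigma\gamma_2$ is null-homotopic, $h_*w$ is the class of $S^{n+1}$ modulo $H_*(Y)$. Thus $h_*$ maps $H_*(X)$ isomorphically onto $H_*(Y')$.

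A diagonal map is split injective in homology. Therefore $\mu_*$ is onto, and $C_X$ and $C_{Y'}$ have the same Betti numbers. Since $\mu_1$ extends $\mu$, the K\"unneth formula shows that $g_*$ is onto, hence bijective. As this holds over every field and both cofibers are simply connected finite complexes, $g$ is a homotopy equivalence.
\end{proof}

We also need the radical theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas~\cite{FHJLT}. It implies that, if $Y$ is simply connected, of finite type and of finite category, then the even-degree part of any solvable ideal of the Lie algebra $\pi_*(\Omega Y)\otimes\mathbb Q$ has dimension at most $\cat(Y)$.

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $X_0$ be a wedge of $2N+2$ copies of $S^3$. For $n=4,5,\ldots$ in turn, choose finitely many generators of the degree $n$ part of $\cD^{N+3}$ of the complex built so far, and attach $(n+1)$-cells along them one at a time. This produces $2$-connected finite complexes $X_0\subset X_1\subset\cdots$, whose union $X_\infty$ has finite type. Cells of dimension at least $n+1$ do not change the homotopy groups below degree $n$. Also, elements of degree $n$ in $\cD^{N+3}$ are sums of iterated products of elements of lower degree. Hence $\cD^{N+3}(X_\infty)=0$.

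Thus $\pi_*(\Omega X_\infty)\otimes\mathbb Q$ is solvable. It has dimension $2N+2$ in degree $2$, so the radical theorem gives $\cat(X_\infty)\geq2N+2$. On the other hand, the telescope of the $X_i$ is covered by two open sets, each a disjoint union of spaces homotopy equivalent to various $X_i$. If every $X_i$ had category at most $N$, we would get $\cat(X_\infty)\leq2N+1$. So there is a first index $j$ with $\cat(X_j)>N$. Put $X=X_j$.

For $i<j$, and for any finite wedge $U'$ of simply connected spheres, Lemma~\ref{samecofiber} applies to $X_i\vee U'$. It gives
$$C_{X_{i+1}\vee U'}\simeq C_{X_i\vee S^{n+1}\vee U'},$$
where $n+1$ is the dimension of the cell attached to $X_i$. Descending from $i=j-1$ to $i=0$, we find that $C_X\simeq C_U$ for a finite wedge of spheres $U\supset X_0$. Since $U$ is a suspension, $\cat(C_U)\leq2$ by~\cite[Remark~2.3]{GGV2}. The zero-divisors associated with two different spheres of $U$ have non-zero product, so $\cat(C_U)\geq2$ by~\cite[Lemma~4.1]{GGV2}.
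\end{proof}

\end{document}
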